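# Spin-glass order in weakly deformed amorphous arrays of Rydberg atoms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo simulations of up to 100 atoms indicate that amorphous Rydberg arrays undergo a transition from a paramagnet to a spin glass. Here, we prove that such a transition occurs in the thermodynamic limit, with the full antiferromagnetic $1/r^6$ interaction, after an arbitrarily small deformation of the array. Every planar array with a minimum spacing and no large holes is covered if the distribution of each atom within its tweezer may be reshaped. For a class of kagome-type networks, displacing point atoms suffices, and tweezers of finite stiffness produce the displacement spontaneously. At weak transverse field the Edwards-Anderson order parameter is close to one, and the overlap distribution concentrates on two peaks. If the array lacks long-range positional order, the deformation can be chosen so that no magnetic Bragg peak appears at any nonzero wave vector. Undeformed arrays in rigid tweezers are not covered.

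---

In a spin glass, the magnetic moments freeze into a pattern with no spatial regularity [1]. A transverse field melts this pattern, and the resulting quantum phase transition has been located numerically for the two-dimensional Edwards-Anderson (EA) model [2,3]. Proofs are much scarcer. Glassy order at low field is established for the infinite-range model [4], and a paramagnetic phase at high field for general pair couplings [5]. In finite dimensions, the published proofs of low-field Ising order that are closest to our setting start from a Peierls condition, meaning that domain walls cost an energy proportional to their length [6–9]. This holds for ferromagnets, even with moderately random bonds [9], but strong frustration tends to destroy it.

Neutral atoms in optical tweezers realize quantum Ising models on almost arbitrary planar layouts [10]. All their couplings are antiferromagnetic, so both frustration and disorder must come from the geometry. Frustration alone appears to be insufficient. The nearest-neighbor kagome model is paramagnetic [11], and a recent tensor-network study of the periodic kagome Rydberg array found no glass [12].

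Brodoloni *et al.* [13] turned to amorphous arrays [14] with the local structure of the kagome lattice. From simulations of $N\le100$ atoms, they inferred a spin-glass phase below the field $\Gamma_c=0.864(33)$. The overlap distribution retained a sizable weight at zero, which could not be extrapolated to large $N$, and positive temperatures were left open. To our knowledge, no proof of a spin-glass phase in such arrays has been published.

In this paper, we prove EA order, uniformly in $N$, for arrays arbitrarily close to a given one. We show that a small deformation creates a Peierls condition, however frustrated the array is. A convergent expansion then gives the correlations and the overlap distribution at weak field and low temperature. We also exclude magnetic Bragg peaks, and identify a property of kagome-type networks that distinguishes them from the clean lattice. The technical proofs are in the Supplemental Material (SM).

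Specifically, we consider the Hamiltonian of Ref. [13],

$$
H=\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z-\Gamma\sum_{i=1}^N\sigma_i^x .
\tag{1}
$$

Fix $\kappa\ge1$. A *$\kappa$-array* is a set of sites $\mathbf r_i$ in a disc of radius at least one, such that all distances $r_{ij}$ are at least $1/\kappa$ and every point of the disc is within $\kappa$ of a site. Circular patches of an amorphous solid, as used in Ref. [13], are of this kind.

Two sites form a *bond* if $r_{ij}\le3\kappa$. Bonds serve only to measure domain walls, and no coupling is truncated. For a set $D$ of sites, $\partial D$ denotes the bonds with exactly one end in $D$, and $\sigma^D$ is the spin configuration $\sigma$ reversed on $D$.

We allow two kinds of deformation $u=(u_1,\dots,u_N)$.

- In a *displacement*, $u_i\in\mathbb R^2$ and $J_{ij}(u)=|\mathbf r_i+u_i-\mathbf r_j-u_j|^{-6}$.
- In a *reshaping*, atom $i$ is spread around $\mathbf r_i$ with distribution $[1+u_i(\mathbf x)]\nu(d\mathbf x)$, and $J_{ij}(u)$ is the average of $1/r^6$ over the two distributions. Here $\nu$ is uniform on a disc of any fixed radius $0<a\le1/(4\kappa)$, and $u_i$ has zero mean. This describes atoms whose motion in the tweezer is fast compared with the spin dynamics.

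Let $\|u\|=\max_i\sup|u_i|$, and let a dot denote the scalar product of $\mathbb R^2$ or of $L^2(\nu)$. In both cases,

$$
J_{ij}(u)=J_{ij}(0)+g_{ij}\cdot u_i+g_{ji}\cdot u_j+O(\|u\|^2r_{ij}^{-6}),
\tag{2}
$$

with $\sup|g_{ij}|\le Cr_{ij}^{-6}$. The force conjugate to $u_i$ is $F_i(\sigma)=-\sigma_i\sum_jg_{ij}\sigma_j$.

We call the forces *resolving*, with constant $K$, if they detect every domain wall. This means that for all $\sigma$ and $D$, each bond of $\partial D$ is within distance $K$ of a site where $|F_i(\sigma^D)-F_i(\sigma)|\ge1/K$. Reshaping forces are resolving for every $\kappa$-array (SM, Lemma 2). Displacement forces are discussed below. Throughout, $C$ and $c$ are positive constants that depend only on $\kappa$, $a$ and $K$.

The first observable we analyze is the overlap of two independent replicas, $\hat q=N^{-1}\sum_i\sigma^z_{1,i}\sigma^z_{2,i}$.

**Theorem 1.** *Consider a $\kappa$-array and either kind of deformation, with resolving forces. Fix $\delta>0$ and a sufficiently small $\epsilon>0$. There exist a deformation with $\|u\|\le C\epsilon$, a pattern $s\in\{\pm1\}^N$, and thresholds $\Gamma_0,T_0>0$ independent of the array and of $N$, such that for $0<\Gamma\le\Gamma_0$ and $0\le T\le T_0$,*

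$$
|\langle\sigma_i^z\sigma_j^z\rangle-s_is_j|\le\delta\quad\text{for all }i,j,
\tag{3}
$$

$$
\big\langle(\hat q^2-q_N^2)^2\big\rangle\le C/N\quad\text{for some }q_N\ge1-\delta .
\tag{4}
$$

*Both bounds persist if each coupling is further changed by at most $c\epsilon r_{ij}^{-6}$.*

The overlap distribution is symmetric, so Eq. (4) says that it concentrates at $\pm q_N$. Its weight in $|q|\le q_N/2$ is at most $C/N$. The last assertion shows that the order tolerates arbitrary positioning errors of size $c\epsilon$, and hence holds on an open dense set of deformations.

To prove the theorem, write $V_u(\sigma)=\sum_{i<j}J_{ij}(u)\sigma_i\sigma_j$, and let $|F|^2=\sum_i|F_i|^2$. Since the forces are resolving, there is a constant $b\ge c$ with $|F(\sigma^D)-F(\sigma)|^2\ge b|\partial D|$. Define

$$
U(\sigma)=V_0(\sigma)-\frac\epsilon2|F(\sigma)|^2,
$$

and choose any $s$ such that

$$
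U(s^D)-U(s)\ge-\frac{b\epsilon}{4}|\partial D|\quad\text{for all }D .
\tag{5}
$$

A minimizer of $U$ is one such choice. Now fix the deformation at $u=\epsilon F(s)$, and put $\Delta F=F(s^D)-F(s)$. The sum of $r_{ij}^{-6}$ over the pairs separated by $D$ is at most $C|\partial D|$ (SM, Lemma 1). Equation (2) therefore gives

$$
\begin{aligned}
V_u(s^D)-V_u(s)&=V_0(s^D)-V_0(s)-\epsilon F(s)\cdot\Delta F+O(\epsilon^2|\partial D|)\\
&=U(s^D)-U(s)+\frac\epsilon2|\Delta F|^2+O(\epsilon^2|\partial D|).
\end{aligned}
$$

For small $\epsilon$, the right-hand side is at least $b\epsilon|\partial D|/8$. A further change of the couplings by $c\epsilon r_{ij}^{-6}$ removes at most half of this. We obtain the Peierls condition

$$
V(s^D)-V(s)\ge\lambda|\partial D|\quad\text{for all }D,\qquad\lambda=b\epsilon/16 .
\tag{6}
$$

Section SIII derives Eqs. (3) and (4) from Eq. (6), which completes the proof.

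The function $U$ is the effective energy of the site-phonon model of frustrated magnets [15,16], and spin-lattice coupling has been simulated in spin glasses [17,18]. The idea of locking in a near-minimizer by a small perturbation is familiar from ergodic optimization [19]. The point here is that the gain is a uniform wall tension, obtained without leaving the family of van der Waals couplings.

At strong field we use a result of Manai and Warzel [5, Corollary 2.4]. Let $W$ be the difference between the largest and smallest eigenvalues of the coupling matrix, so that $W\le2\max_i\sum_jJ_{ij}\le C$. Their bound, taken at $T\to0$, reads

$$
\langle\hat q^2\rangle\le\frac{\Gamma}{(\Gamma-W)N}\qquad(\Gamma>W).
$$

Together with Theorem 1, this proves a quantum phase transition at a finite, nonzero field.

To distinguish the frozen state from an antiferromagnet, we analyze the structure factor

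$$
S(\mathbf k)=\frac1N\sum_{i,j}\langle\sigma^z_i\sigma^z_j\rangle e^{i\mathbf k\cdot(\mathbf r_i-\mathbf r_j)} .
$$

We call an infinite random array *amorphous* if its law is translation invariant and weakly mixing. The latter means that no nonconstant function of the array is merely multiplied by a phase under every translation. This excludes crystals and quasicrystals. It includes every array generated from a Poisson process by a translation-covariant rule, such as a saturated random sequential packing.

**Theorem 2.** *Let $X_L$ be $\kappa$-arrays in the discs of radius $L$, cut from an amorphous array and containing all its sites within distance $L-\kappa$ of the origin. Suppose that their forces are resolving with a common constant. The deformations in Theorem 1 can be chosen so that, for each $0<\Gamma\le\Gamma_0$, the ground state almost surely satisfies $S(\mathbf k)/N\to0$ as $L\to\infty$. The convergence is uniform on compact sets of nonzero wave vectors.*

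We make no claim at $\mathbf k=0$, since the hypotheses do not exclude a ferrimagnetic moment. However, the order is never purely ferromagnetic. Equation (6), applied to a single site, forces every spin of $s$ to have an opposite spin within a bounded distance.

It is instructive to compare with the clean kagome lattice. There, inversion symmetry makes all displacement forces vanish both in the uniform configuration and when one sublattice is reversed. These forces are therefore not resolving. In a network of corner-sharing triangles, however, such an undetected reversal cannot be continued around a ring whose length is not divisible by three. Lemma 3 of the SM shows that such rings, for example pentagons and heptagons, make the displacement forces resolving, provided that a local inequality holds at enough sites.

When the displacement forces are resolving, no design is needed. Treat the atoms as classical particles in harmonic tweezers of stiffness $1/\epsilon$, centered on the given sites. Let $E_0(u)$ be the ground-state energy of Eq. (1).

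**Theorem 3.** *Consider a $\kappa$-array with resolving displacement forces. For $\delta>0$ and sufficiently small $\epsilon$, there is $\Gamma_0>0$, independent of $N$, with the following property. If $0<\Gamma\le\Gamma_0$ and $u$ minimizes $E_0(u)+\sum_i|u_i|^2/(2\epsilon)$ over $\|u\|\le1/(4\kappa)$, then $\|u\|\le C\epsilon$, and the ground state satisfies Eqs. (3) and (4) for some pattern $s$.*

Table I compares these results with the numerical ones.

| | Ref. [13] | This paper |
|---|---|---|
| Arrays | undeformed | arbitrarily weakly deformed |
| Sizes | $N\le100$ | all $N$ |
| EA order at low field | finite-size scaling | proved |
| Weight near $q=0$ | not extrapolated | at most $C/N$ |
| Magnetic Bragg peaks | none observed | none at $\mathbf k\ne0$ (Theorem 2) |
| Positive temperature | not studied | order for $T\le T_0$ |
| Critical point | $\Gamma_c$ and exponents estimated | bounds on $\Gamma_c$ only |

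*Table I. Numerical evidence and rigorous results for amorphous Rydberg arrays.*

We have shown that purely antiferromagnetic van der Waals couplings support a phase with EA order, a two-peak overlap distribution and no antiferromagnetic order. Such a phase lies arbitrarily close to every amorphous array, and it survives at low positive temperature.

The deformation is essential to the proof. As in the Mattis model [20], the couplings are correlated with the frozen pattern, although here they remain frustrated. Our threshold $\Gamma_0$ is a large power of $\epsilon$, far below the numerical $\Gamma_c$. We therefore do not prove order for the undeformed arrays of Ref. [13], nor determine their overlap distribution or universality class. Those arrays are covered after reshaping, but we have not checked whether their displacement forces are resolving. The main open problem is whether $\Gamma_0$ can be kept positive as $\epsilon\to0$ for typical arrays.

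*Data availability:* No numerical data were generated.

**References**

[1] K. Binder and A. P. Young, Rev. Mod. Phys. **58**, 801 (1986).
[2] A. D. King *et al.*, Nature **617**, 61 (2023).
[3] M. Bernaschi *et al.*, Nature **631**, 749 (2024).
[4] H. Leschke, C. Manai, R. Ruder, and S. Warzel, Phys. Rev. Lett. **127**, 207204 (2021).
[5] C. Manai and S. Warzel, arXiv:2608.23177.
[6] J. Ginibre, Commun. Math. Phys. **14**, 205 (1969).
[7] C. Borgs, R. Kotecký, and D. Ueltschi, Commun. Math. Phys. **181**, 409 (1996).
[8] M. F. Lapa and M. Levin, arXiv:2107.11396.
[9] C. Yin and A. Lucas, arXiv:2603.13212.
[10] A. Browaeys and T. Lahaye, Nat. Phys. **16**, 132 (2020).
[11] R. Moessner, S. L. Sondhi, and P. Chandra, Phys. Rev. Lett. **84**, 4457 (2000).
[12] K. Schröder, E. L. Weerda, and M. Rizzi, arXiv:2610.26520.
[13] L. Brodoloni, J. Vovrosh, S. Julià-Farré, A. Dauphin, and S. Pilati, arXiv:2505.05117.
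[14] S. Julià-Farré, J. Vovrosh, and A. Dauphin, arXiv:2402.02852.
[15] D. L. Bergman, R. Shindou, G. A. Fiete, and L. Balents, arXiv:cond-mat/0605467.
[16] F. Wang and A. Vishwanath, arXiv:0709.3546.
[17] A. H. Marshall, B. Chakraborty, and S. R. Nagel, arXiv:cond-mat/0509280.
[18] H. Shinaoka, Y. Tomita, and Y. Motome, arXiv:1010.5625.
[19] G. Contreras, Invent. Math. **205**, 383 (2016).
[20] D. C. Mattis, Phys. Lett. A **56**, 421 (1976).
[21] R. Kotecký and D. Preiss, Commun. Math. Phys. **103**, 491 (1986).
[22] D. Ueltschi, Mosc. Math. J. **4**, 511 (2004).
[23] I. Ekeland, J. Math. Anal. Appl. **47**, 324 (1974).
[24] H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969).

---

# Supplemental material

This supplement contains: i) geometric estimates; ii) criteria for resolving forces; iii) the expansion that completes the proof of Theorem 1; iv) the proof of Theorem 2; v) the proof of Theorem 3.

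## SI. Geometry of the arrays

Let $d_{ij}$ be the distance in the graph of bonds, and fix a shortest path for every pair.

**Lemma 1.** *In a $\kappa$-array:*

*(a) the degree is at most some $\Delta=\Delta(\kappa)$, and $cr_{ij}\le d_{ij}\le Cr_{ij}$;*

*(b) a set of bonds has the form $\partial D$ if and only if every closed path of length at most four crosses it an even number of times;*

*(c) $\min(|D|,N-|D|)\le C|\partial D|^2$;*

*(d) for $p>4$ and $R\ge1$, the sum of $r_{ij}^{-p}$ over pairs with $d_{ij}\ge R$ whose path contains a given bond is at most $C_pR^{4-p}$. Consequently, the sum over such pairs separated by $D$ is at most $C_pR^{4-p}|\partial D|$.*

*Proof.* If two points of the disc are within $\kappa$ of each other, their nearest sites coincide or form a bond. Applying this along a segment gives the upper bound on $d_{ij}$. The rest of (a) follows from the minimum spacing and the maximum bond length.

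For (b), take a closed path and divide each bond into three equal segments. Contract the resulting polygon to the center of the disc, moving each vertex by at most $\kappa$ per step. Replacing vertices by their nearest sites expresses the path, modulo two, as a sum of closed paths of length at most four. A set of bonds crossed evenly by every closed path has the form $\partial D$.

For (c), the Voronoi cells in the disc have area at least $c$ and diameter at most $2\kappa$. Adjacent cells belong to bonded sites. The claim follows from the relative isoperimetric inequality of the disc.

For (d), at most $Cn^4$ pairs with $d_{ij}\le n$ use a given bond. Sum over dyadic $n$, and note that the path of a separated pair contains a bond of $\partial D$. ∎

## SII. Resolving forces

For either deformation,

$$
F_i(\sigma^D)-F_i(\sigma)=2\sum_je_jg_{ij},
\tag{S1}
$$

where $e_j=\sigma_i\sigma_j$ if $D$ separates $i$ from $j$, and $e_j=0$ otherwise.

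**Lemma 2.** *Reshaping forces are resolving, with $K$ depending only on $\kappa$ and $a$.*

*Proof.* Put $h(\mathbf y)=\int|\mathbf y-\mathbf x|^{-6}\nu(d\mathbf x)$ and place site $i$ at the origin. Then $g_{ij}(\mathbf x)=h(\mathbf x-\mathbf r_j)-J_{ij}(0)$. The norm of Eq. (S1) is twice the standard deviation, under $\nu$, of

$$
\Phi(\mathbf x)=\sum_{j\ne i}e_jh(\mathbf x-\mathbf r_j).
$$

It suffices to bound this below whenever $e_j\ne0$ for some $j$ bonded to $i$.

Suppose that no uniform bound exists. The minimum spacing lets us pass to a locally convergent sequence of arrays and signs along which the deviation tends to zero. The tails of the sum are uniformly small. Hence the limiting $\Phi$ is constant on the disc $|\mathbf x|<a$, while some $e_j$ is nonzero.

This function is real analytic outside the disjoint closed discs of radius $a$ around the sites $j\ne i$. That region is connected, so $\Phi$ is constant throughout it. But $h(\mathbf y)\to\infty$ as $|\mathbf y|\downarrow a$. Thus $\Phi$ diverges at the edge of disc $j$, where all other terms stay bounded. This is a contradiction. ∎

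For displacements, $g_{ij}=-6(\mathbf r_i-\mathbf r_j)/r_{ij}^8$. Suppose that the sites form a planar network of triangles that share corners but no sides, with sides of length at most $3\kappa$. A *ring* is the boundary of a face enclosed between triangles.

At a site shared by two triangles, the four sides form two *opposite* pairs in cyclic order. Let $t_i$ be the sum of $r_{ij}^{-7}$ over all sites other than these four neighbors. Fix an integer $n$, and call the site *regular* if

$$
\Big|\sum_{\text{four neighbors}}e_j\frac{\mathbf r_i-\mathbf r_j}{r_{ij}^8}\Big|\ge t_i+\frac1n
\tag{S2}
$$

for all $e_j\in\{0,\pm1\}$ such that some opposite pair has exactly one nonzero entry.

**Lemma 3.** *Suppose that the ends of every bond are joined by at most $n$ sides. Suppose also that from every triangle, by crossing at most $n$ regular sites, one reaches a triangle bordering a ring of at most $n$ sites, all regular, whose length is not divisible by three. Then the displacement forces are resolving, with $K$ depending only on $\kappa$ and $n$.*

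*Proof.* Call a side *cut* if $D$ separates its ends. Near any bond of $\partial D$ there is a cut side. Assume that the force changes by less than $12/n$ at all sites within distance $Cn$. By Eqs. (S1) and (S2), opposite sides at each regular site there are both cut or both uncut.

A triangle with a cut side has exactly two, and these touch all three corners. Its neighbor across a regular corner therefore also has a cut side. In this way we reach such a triangle on the stated ring.

Let $x_m\in\mathbb Z_2$ indicate whether the $m$th side of the ring is cut. The other two sides of its triangle are opposite to ring sides $m-1$ and $m+1$. Their indicators are thus $x_{m-1}$ and $x_{m+1}$, and

$$
x_{m-1}+x_m+x_{m+1}=0\pmod2 .
$$

Every nonzero solution has minimal period three, which contradicts the length of the ring. ∎

To see the scale of Eq. (S2), take two unit equilateral triangles separated by angles $120^\circ\pm\alpha$, with $0\le\alpha\le30^\circ$. Checking one, two and three nonzero entries shows that its left-hand side is at least $1-2\sin(\alpha/2)$. This is about $0.79$ at the corner of a regular pentagon and $0.48$ at that of a square. For comparison, $t_i<0.15$ in the ideal kagome lattice. The inequality is stable under small changes of lengths and angles.

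## SIII. Expansion at weak field

We follow the space-time contour method [6,7] and include the power-law tails in the polymers, as in Ref. [8]. Write $\tau_i=s_i\sigma_i^z$ and $\tau_A=\prod_{i\in A}\tau_i$.

**Proposition 4.** *Assume $|J_{ij}|\le Cr_{ij}^{-6}$ and Eq. (6). For every small $\eta>0$ there are $\Gamma_0,T_0>0$, independent of $N$, such that the following holds for $0<\Gamma\le\Gamma_0$ and $0\le T\le T_0$. One has $|\langle\tau_i\tau_j\rangle-1|\le C\eta$. Moreover, there are numbers $m_i$ and $\theta_{ij}\ge0$, with $|m_i-1|\le C\eta$ and $\sum_j\theta_{ij}\le C$, such that for $|A|=2$ or $4$,*

$$
\Big|\langle\tau_A\rangle-\prod_{i\in A}m_i\Big|\le C\sum_{\{i,j\}\subset A}\theta_{ij}+Ce^{-N}.
\tag{S3}
$$

*Proof.* **Histories.** Let $\Pi_\pm=(1\pm\prod_i\sigma_i^x)/2$, and expand $e^{-\beta H}$ in powers of $\Gamma$. If the configuration at imaginary time $t$ is $s^{D(t)}$, call $\partial D(t)$ the *wall*. A history consists of an initial wall and $n$ spin flips that return it to itself at time $\beta$. For even $|A|$,

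$$
\operatorname{Tr}(\Pi_\pm\tau_Ae^{-\beta H})=e^{-\beta V(s)}\sum_{\text{histories}}(\pm1)^{n_1}\Gamma^n\,\tau_A(0)\,\exp\Big(2\sum_{i<j}s_is_jJ_{ij}t_{ij}\Big).
\tag{S4}
$$

Here $n_1$ counts the flips of site 1, and $t_{ij}$ is the total time during which $D(t)$ separates $i$ from $j$. Sums over histories and contours include the integrals over flip times.

**Contours.** We will choose a time $t_*$ and a range $R\ge4$, and set $T_0=1/t_*$. Divide the time circle into equal slabs of length $t_0\in[t_*,2t_*]$.

A *cell* is a site together with a slab. It is *active* if, during that slab, the site flips or touches the wall. Two cells are *adjacent* if their sites are within graph distance $R$ and their slabs are equal or consecutive. A *contour* $\gamma$ is a connected component of active cells, together with its flips and wall bonds. Let $|\gamma|$ be its number of cells.

At any time, a closed path of length at most four meets only one contour. By Lemma 1(b), each contour is itself a history. Histories are therefore in bijection with families of mutually nonadjacent contours.

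A pair with $d_{ij}\le R$ is separated by at most one contour at a time. These pairs, together with the factors $(\pm1)^{n_1}\Gamma^n$, thus give a product of contour weights $z(\gamma)$. By Eq. (6) and Lemma 1(d), their energy is at least $\lambda-CR^{-2}\ge\lambda/2$ per wall bond, for large $R$.

Consider contours on a given set of $n$ cells. Suppose that $n_f$ cells contain flips, and that $n_c$ bond-slab pairs belong to the wall throughout the slab. Every active cell is at or next to a flip, or touches such a bond. Hence $n\le(\Delta+1)(n_f+n_c)$.

Each cell with flips contributes at most $e^{\Gamma t_0}-1$, and each such bond at most $e^{-\lambda t_0/2}$. There are at most $C^n$ choices of the initial wall and of the cells with flips. The total absolute weight is therefore at most $(C\rho)^n$, where

$$
\rho=\max\{e^{2\Gamma t_*}-1,\;e^{-\lambda t_*/2}\}^{1/(\Delta+1)}<1 .
$$

At most $(CR^2)^n$ connected sets of $n$ cells contain a given cell. When $R^2\rho$ is small, it follows that

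$$
\sum_{\gamma\ni\text{given cell}}|z(\gamma)|e^{3|\gamma|}\le CR^2\rho .
\tag{S5}
$$

The same bound holds for contours whose wall has a given site $i$ on its smaller side at some time in a given slab. Indeed, by Lemma 1(c), such a contour with $n$ cells has a cell in that slab within distance $Cn^2$ of $i$. This adds only a factor $Cn^4$ to the sum over $n$.

**Polymers.** A *link* $\ell$ is a pair with $d_\ell:=d_{ij}>R$, together with a slab. Write its factor in Eq. (S4) as $1+f_\ell$. Say that a contour *cuts* $\ell$ if it separates the pair at some time in that slab. Then $f_\ell$ depends only on the contours that cut $\ell$, and vanishes if there are none. For our choice of $R$ below, $|f_\ell|\le4|J_{ij}|t_0$.

Expand $\prod_\ell(1+f_\ell)$, and group the contours and chosen links into components under the relation of cutting. Each component is a *polymer* $p$, with weight $z(p)=\prod z(\gamma)\prod f_\ell$. Two polymers are incompatible if they contain adjacent contours, or if a contour of one cuts a link of the other. Equation (S4) becomes a sum over compatible families. Put $|\ell|=1$, and let $|p|$ be the sum of the sizes of the contours and links of $p$.

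**Convergence.** Define

$$
v(\gamma)=|z(\gamma)|e^{2|\gamma|},\qquad v(\ell)=4e^2|J_{ij}|t_0d_\ell .
$$

Say that two of these objects *touch* if they are adjacent contours, or if one cuts the other. By Eq. (S5) and its extension, the contours touching an object $o$ contribute at most $CR^4\rho|o|$ to the sum below. By Lemma 1(d) with $p=5$, the links contribute at most $Ct_*|o|/R$.

Choose $R=\lceil Ct_*/\eta\rceil$, with $C$ large. Next take $t_*$ large, and then $\Gamma_0$ small, so that $CR^4\rho\le\eta/2$. This gives

$$
\sum_{o'\text{ touching }o}v(o')e^{|o'|}\le\eta|o| .
\tag{S6}
$$

At fixed $\eta$, one can take $t_*$ of order $\lambda^{-1}\log(1/\lambda)$, and $\Gamma_0$ is then a power of $\lambda$.

Induction on the depth of a spanning tree, using Eq. (S6), shows that the connected collections containing $o$ have total $v$-weight at most $v(o)e^{|o|}$. Hence the enlarged weights $\tilde z(p)=|z(p)|e^{|p|}\prod_{\ell\in p}d_\ell$ satisfy

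$$
\sum_{p'\text{ incompatible with }p}\tilde z(p')e^{|p'|}\le|p| .
$$

This is the Kotecký-Preiss condition [21]. We use its consequence in the form valid for continuous polymer sets [22, Theorem 1]. The logarithm of the partition function is an absolutely convergent sum of cluster terms $\phi(\mathcal C)$, each a combinatorial coefficient times a product of polymer weights. With weights $\tilde z$, the clusters containing $p$ have total absolute weight at most $\tilde z(p)e^{|p|}$.

**Correlations.** Put $\chi_i(\gamma)=-1$ if $i$ is on the smaller side of the time-zero wall of $\gamma$, breaking ties arbitrarily. Otherwise put $\chi_i(\gamma)=1$. Extend $\chi_i$ multiplicatively to polymers and clusters, and extend the size additively. Inserting $\tau_A$ only changes the signs of polymer weights. In each parity sector, therefore,

$$
\langle\tau_A\rangle_\pm=\exp\sum_{\mathcal C}\phi_\pm(\mathcal C)\Big[\prod_{i\in A}\chi_i(\mathcal C)-1\Big].
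\tag{S7}
$$

A cluster with $\chi_i=-1$ contains a contour with $\chi_i=-1$. The preceding bounds give

$$
\sum_{\mathcal C:\,\chi_i(\mathcal C)=-1}|\phi_\pm(\mathcal C)|\,e^{|\mathcal C|}\prod_{\ell\in\mathcal C}d_\ell\le C\eta .
\tag{S8}
$$

This proves $|\langle\tau_i\tau_j\rangle_\pm-1|\le C\eta$. Now define

$$
m_i=\exp\Big(-2\sum_{\chi_i(\mathcal C)=-1}\phi_+(\mathcal C)\Big),\qquad
\theta_{ij}=\sum_{\chi_i(\mathcal C)=\chi_j(\mathcal C)=-1}|\phi_+(\mathcal C)| .
$$

By Lemma 1(c), a cluster has $\chi_j=-1$ on at most $C|\mathcal C|^2$ sites. Equation (S8) thus gives $\sum_j\theta_{ij}\le C$. The bracket in Eq. (S7) equals $\sum_{i\in A}(\chi_i-1)$ unless at least two signs are negative. This proves Eq. (S3) in the even sector.

If site 1 flips an odd number of times in a contour, then so does every site, because the wall is periodic in time. The two sectors therefore differ only through clusters of size at least $N$. By Eq. (S8), their correlations differ by at most $Ce^{-N}$. The Gibbs state is a convex combination of the two sector states, so the claims hold for $T>0$.

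The ground state is unique and even by the Perron-Frobenius theorem. It is obtained by letting $\beta\to\infty$ through multiples of $t_*$, along a subsequence on which $m_i$ and $\theta_{ij}$ converge. ∎

For independent replicas,

$$
\langle\hat q^2\rangle=N^{-2}\sum_{i,j}\langle\tau_i\tau_j\rangle^2,\qquad
\langle\hat q^4\rangle=N^{-4}\sum_{i,j,k,l}\langle\tau_i\tau_j\tau_k\tau_l\rangle^2 .
$$

Set $q_N=N^{-1}\sum_im_i^2$. By Eq. (S3), these moments equal $q_N^2+O(1/N)$ and $q_N^4+O(1/N)$. Equations (3) and (4) follow on taking $\eta\le c\delta$.

We also record that $m_i$ is almost local. By Eq. (S8), discarding clusters of size greater than $n$, or with a link longer than $n$, changes $m_i$ by at most $C/n$. The remaining clusters lie within a distance of $i$, and of time zero, that is independent of $N$ and $\beta$. Their sum depends only on the nearby bond graph and, uniformly continuously, on the nearby products $s_js_kJ_{jk}$.

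## SIV. Absence of magnetic Bragg peaks

The tolerance in Eq. (5) lets us choose a pattern that inherits the lack of order of the array.

**A reference pattern.** Attach independent uniform labels to the sites of the infinite array. The labelled array is still weakly mixing, because labels in distant regions are independent given the sites.

A *rule* is a measurable, translation-covariant assignment of a spin configuration, modulo global reversal, to the labelled array. The distance between two rules is the mean number per unit area of bonds on which their products $\sigma_i\sigma_j$ differ. Rules form a complete metric space.

Since $\sigma_i^2=1$, the function $U$ is, up to a constant, a pair interaction with couplings bounded by $Cr_{ij}^{-6}$. Its mean per unit area, $\mathcal U$, is bounded and continuous on the space of rules. Ekeland's principle [23] states that, for such a function and any $\xi>0$, there is a point $w$ with

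$$
\mathcal U(w')\ge\mathcal U(w)-\xi\operatorname{dist}(w,w')\quad\text{for all }w' .
\tag{S9}
$$

Take $\xi=b\epsilon/8$. We claim that, almost surely,

$$
U(w^D)-U(w)\ge-\xi|\partial D|\quad\text{for every finite }D .
\tag{S10}
$$

Otherwise, sets of some bounded diameter violate this by a fixed margin and occur with positive density. The labels allow us to select covariantly a subfamily of positive density, with mutual distances at least any prescribed $n$. Reverse all the selected sets. Their mutual interaction is $O(n^{-4})$ per set, so the resulting rule contradicts Eq. (S9) for large $n$.

**Finite patches.** Let $U_L$ be the function $U$ for $X_L$. Choose $s=w^D$ by minimizing $U_L(w^D)+2\xi|\partial D|$ over $D\subset X_L$. The triangle inequality for wall lengths shows that $s$ satisfies Eq. (5), so Theorem 1 applies.

Passing from the patch to the infinite array changes energy differences and wall lengths by $O(L)$. Minimality and Eq. (S10) then give

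$$
-2\xi|\partial D|\ge U_L(s)-U_L(w)\ge-\xi|\partial D|-O(L).
$$

Thus $s$ and $w$ differ on only $O(L)$ bonds.

Fix $n$. Let $\mu_i$ be the truncation of $m_i$ described at the end of Sec. SIII, computed in the infinite array with pattern $w$ and deformation $\epsilon F(w)$. It is a bounded covariant function of the labelled array.

For any fixed radius, all but $O(L)$ sites have a neighborhood of that radius which lies inside the patch and on which $s=\pm w$. The forces depend on more distant spins only through summable tails. Consequently,

$$
\limsup_{L\to\infty}\frac1N\sum_i|m_i-\mu_i|\le C/n .
\tag{S11}
$$

**Fourier amplitudes.** By Eq. (S3), uniformly in $\mathbf k$,

$$
\frac{S(\mathbf k)}N=\Big|\frac1N\sum_is_im_ie^{i\mathbf k\cdot\mathbf r_i}\Big|^2+O(1/N).
\tag{S12}
$$

We bound this by an argument of Wiener-Wintner type. Choose the global sign of $w$ uniformly at random. For a square $Q$ of side $\Lambda$, define

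$$
A_Q(\mathbf k)=\Lambda^{-2}\sum_{\mathbf r_i\in Q}w_i\mu_ie^{i\mathbf k\cdot\mathbf r_i},\qquad
a_\Lambda(\mathbf k)=\mathbb E|A_Q(\mathbf k)| .
$$

Replace $m_i$ by $\mu_i$ in Eq. (S12), and write the sum as an average over all translates of $Q$. Except for translates in a set of area $O(L)$, the contribution is $\pm A_Q$. At fixed $\Lambda$, the functions $|A_Q(\mathbf k)|$ are equicontinuous, so the ergodic theorem applies uniformly on a compact set $B$ of wave vectors. With Eq. (S11), we obtain almost surely

$$
\limsup_{L\to\infty}\sup_{\mathbf k\in B}\sqrt{S(\mathbf k)/N}\le C\sup_{\mathbf k\in B}a_\Lambda(\mathbf k)+C/n .
\tag{S13}
$$

By the mean ergodic theorem, $A_{[0,\Lambda]^2}(\mathbf k)$ converges in $L^2$ to a bounded function $G$ that acquires the phase $e^{-i\mathbf k\cdot\mathbf y}$ under translation by $\mathbf y$. This function is odd under global spin reversal. Hence $G^2$ depends only on the labelled array, and acquires the phase $e^{-2i\mathbf k\cdot\mathbf y}$. For $\mathbf k\ne0$, weak mixing forces $G=0$, so $a_\Lambda(\mathbf k)\to0$.

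Dividing a square into four gives $a_{2\Lambda}\le a_\Lambda$. By Dini's theorem, the convergence along dyadic $\Lambda$ is uniform on $B$ if $0\notin B$. Letting $\Lambda\to\infty$ and then $n\to\infty$ in Eq. (S13) proves Theorem 2. ∎

## SV. Tweezers of finite stiffness

Let $u$ be a minimizer in Theorem 3, and evaluate $V$ and $F$ at the displaced positions. The forces are bounded, so for small $\epsilon$ the minimizer is interior and $u_i=\epsilon\langle F_i\rangle$. In particular, $\|u\|\le C\epsilon$, and the forces remain resolving with constant $2K$.

Let $f$ be a Cartesian component of $F_i$. Denote its matrix elements from the ground state by $f_{n0}$, and the excitation energies by $\omega_n$. The second-order condition for a minimum, and the double-commutator sum rule, give respectively

$$
\sum_{n>0}\frac{|f_{n0}|^2}{\omega_n}\le\frac1\epsilon,\qquad
\sum_{n>0}\omega_n|f_{n0}|^2=\tfrac12\langle[f,[H,f]]\rangle\le C\Gamma .
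$$

By the Cauchy-Schwarz inequality, as in Ref. [24], $\operatorname{Var}f\le C\zeta$ with $\zeta=\sqrt{\Gamma/\epsilon}$.

Take two independent samples of the ground state. If they disagree on a bond, some nearby force differs by at least $1/(2K)$. This has probability at most $C\zeta$. Each bond variable therefore takes one value with probability at least $1-C\zeta$.

For small $\zeta$, these values have product one around every closed path of length at most four. By Lemma 1(b), they equal $s_is_j$ for a pattern $s$. Summing along paths gives

$$
|\langle\sigma_i^z\sigma_j^z\rangle-s_is_j|\le C\zeta r_{ij}.
\tag{S14}
$$

Now reverse a set $D$ in the ground state, and denote expectations in the new state by $\langle\cdot\rangle_D$. The transverse-field energy is unchanged. Put $G_i=\langle F_i\rangle_D-\langle F_i\rangle$, and use $u+\epsilon G$ as trial displacements. The Hessian of $V$ in the positions has operator norm at most $C$. Minimality and $u=\epsilon\langle F\rangle$ therefore imply

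$$
0\le\langle V\rangle_D-\langle V\rangle-\frac\epsilon2|G|^2+C\epsilon^2|G|^2 .
$$

By Eq. (S14), $G_i=F_i(s^D)-F_i(s)+O(\zeta)$ at every site. Since the forces are resolving, $|G|^2\ge c|\partial D|$ for small $\zeta$. Equation (S14) and Lemma 1(d) with $p=5$ also give

$$
\langle V\rangle_D-\langle V\rangle=V(s^D)-V(s)+O(\zeta|\partial D|).
$$

It follows that $V(s^D)-V(s)\ge(c\epsilon-C\zeta)|\partial D|$. For $\Gamma\le c\epsilon^3$, this is the Peierls condition with $\lambda\ge c\epsilon$. Proposition 4 then proves Theorem 3. ∎
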